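\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vn}{\mathbf{n}}
\newcommand{\vq}{\mathbf{q}}\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}\newcommand{\vF}{\mathbf{F}}
\newcommand{\vH}{\mathbf{H}}\newcommand{\vL}{\mathbf{L}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vbeta}{\boldsymbol{\beta}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\vtH}{\widetilde{\mathbf{H}}}
\newcommand{\tF}{\widetilde{\mathbf{F}}}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}\newcommand{\calE}{\mathcal{E}}
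\newcommand{\calH}{\mathcal{H}}\newcommand{\calI}{\mathcal{I}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{[\![#1]\!]}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Stable Radial Basis Function Collocation for the Euler and Navier--Stokes Equations on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two collocation methods based on divergence-free and curl-free radial basis functions (RBFs) are constructed and analyzed for time-dependent incompressible flow in smooth bounded domains in two and three dimensions. Each uses one symmetric positive definite matrix. Neither requires quadrature, oversampling, hyperviscosity, or a lower bound on the separation of the nodes. For the Euler equations, we make a low-rank change to the Helmholtz--Hodge matrix of Fuselier and Wright and transport the normal velocity along the wall. The resulting method of lines obeys an energy inequality on every node set, and it converges at high order for as long as the smooth solution exists. For the Navier--Stokes equations with no-slip walls, symmetric collocation with backward differentiation formulas of order up to six converges at the optimal rate whenever the time step is at least a constant times the square of the mesh norm. Under the same condition, all eigenvalues of the scheme for the Stokes equations lie inside the unit disk.

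\medskip\noindent
\textbf{Keywords:} Radial Basis Functions; Divergence-free Approximation; Leray Projection; Incompressible Flow; Collocation; Stability.
\end{abstract}

\section{Introduction}

An incompressible flow evolves by a Helmholtz--Hodge decomposition. At each instant the forces on the fluid split into a divergence-free field, which changes the velocity, and a gradient, which the pressure absorbs. Matrix-valued radial basis functions (RBFs) \cite{NW} perform this splitting analytically. Wendland \cite{W09} and Schr\"ader and Wendland \cite{SW} used them for the stationary Stokes and Darcy problems. Fuselier and Wright \cite{FW} used them to decompose a field on a bounded domain from scattered samples, with the projection methods of fluid dynamics as a principal motivation. The natural goal is a flow solver that needs only point values, works on arbitrary nodes, and returns an exactly divergence-free velocity of high accuracy.

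The obstacle is stability in time in the presence of a boundary. On the torus, convergence was proved by Keim and Wendland \cite{KW} for the Stokes equations and by Keim \cite{Keim} for the Navier--Stokes equations, and Franz \cite{Franz} treated the sphere. For bounded domains, Fuselier, Shankar and Wright \cite{FSW} built an unsteady Stokes solver on the decomposition of \cite{FW}. They observed high-order convergence, but they also found a node set with unstable eigenvalues, and they left open the problem of finding sufficient conditions for stability. The difficulty is already present for scalar equations \cite{PD,HSZ}. The usual remedies are hyperviscosity, oversampling \cite{CCL,TNL}, and quadrature-based summation by parts \cite{GNO}. Recent error estimates for RBF time stepping on bounded domains still take stability as a hypothesis \cite{KP}. One can also collocate in space and time simultaneously \cite{BCHOS}, but this couples all time levels.

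In this paper we give two time-marching collocation methods and prove that they are stable and convergent on scattered nodes. Let $h_\Omega$ and $h_\Gamma$ be the mesh norms of the interior and boundary nodes, and let $\tau>d/2+1$ be the Sobolev order of the kernel.
\begin{itemize}
\item For the \emph{Euler equations}, the semi-discrete solution is bounded on a time interval that is independent of the nodes (Theorem \ref{thm:short}). On any interval where the exact solution remains in $\vH^\tau$, the $\vL_2$ error is $O(h_\Omega^{\tau-1}+h_\Gamma^{\tau-3/2})$ (Theorem \ref{thm:euler}).
\item For the \emph{no-slip Stokes and Navier--Stokes equations}, let $h=\max\{h_\Omega,h_\Gamma\}$, and use a backward differentiation formula (BDF) of order $\ell\le6$ with step $k\ge\kappa h^2$. Then the Stokes scheme is eigenvalue stable (Theorem \ref{thm:eig}), and the Navier--Stokes error is $O(h^\tau+k^\ell)$ (Theorem \ref{thm:ns}). The exponent $\tau$ is optimal.
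\end{itemize}
The only hypothesis on the nodes is that the mesh norms are small, and Theorem \ref{thm:short} does not need even that. To our knowledge these are the first stability and convergence theorems for time-marching RBF collocation of incompressible flow in a domain with boundary.

Several ideas are borrowed. Collocation is an orthogonal projection in the native space, so one can look for energy estimates there, as is done on the torus and the sphere. Energy estimates in a high Sobolev inner product for the Euler equations in a bounded domain go back to Temam \cite{T75} and to Kato and Lai \cite{KL}. Their spaces satisfy the boundary condition exactly, which an RBF space cannot do. Our remedy is a boundary equation that transports the normal velocity. It cancels the term that would lose a derivative. In the viscous case each step is a Stokes solve of the type in \cite{W09}, and time stepping by kernel solves also appears in \cite{RPK}. The new point is that the minimal norm property, combined with discrete maximal regularity, keeps a high Sobolev norm from growing over arbitrarily many steps.

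Section \ref{sec:prelim} collects facts on function spaces and vector decompositions, and Section \ref{sec:rbf} recalls the kernels. The two methods are constructed in Section \ref{sec:methods} and analyzed in Section \ref{sec:error}. We close with remarks on what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be a bounded connected open set. Its boundary $\Gamma$ is assumed to be $C^\infty$, with components $\Gamma_0,\dots,\Gamma_K$. The outward unit normal $\vn$ is extended to a smooth field on $\R^d$. We fix an open ball $\calB\supset\overline\Omega$ and real numbers
\[
\tau>d/2+1,\qquad 0<\gamma<\min\{1,\tau-1-d/2\}.
\]
Vector fields are written in bold. Constants $C$ never depend on the nodes or the time step.

\subsection{Function spaces}

The norms of $H^s(\Omega)$, $H^s(\Gamma)$ and $H^s(\R^d)$ are written $\|\cdot\|_s$, $\|\cdot\|_{s,\Gamma}$ and $\|\cdot\|_{s,\R^d}$. We write $(\cdot,\cdot)$ for the $L_2$ inner product and $\|\cdot\|_\infty$ for the maximum norm on $\overline\Omega$. We use without comment the trace, embedding and interpolation inequalities, and the product estimate $\|vw\|_s\le C(\|v\|_\infty\|w\|_s+\|v\|_s\|w\|_\infty)$. The symbol $\Ext$ denotes Stein's extension operator followed by a fixed cut-off, so that $\Ext v$ has compact support in $\calB$. It is bounded from $H^s(\Omega)$ to $H^s(\R^d)$ for all $s\ge0$.

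Put $\jap\omega=(1+|\omega|^2)^{1/2}$, and let $J^s$ be the Fourier multiplier with symbol $\jap\omega^s$. As in \cite{FW}, $\vtH^s$ is the space of fields on $\R^d$ with finite norm for the inner product
\[
(\vf,\vg)_{\vtH^s}=(2\pi)^{-d}\int_{\R^d}\widehat\vf(\omega)\cdot\overline{\widehat\vg(\omega)}\,\frac{\jap\omega^{2s+2}}{|\omega|^2}\,d\omega .
\]
Since $\jap\omega^2=1+|\omega|^2$, we have
\begin{equation}\label{eq:split}
(\vf,\vg)_{\vtH^s}=(J^s\vf,J^s\vg)+(\vf,\vg)_{\vtH^{s-1}}.
\end{equation}
If $\vf$ is supported in $\overline\calB$ and has mean zero, then $|\widehat\vf(\omega)|\le C|\omega|\,\|\vf\|_{0,\R^d}$. Therefore
\begin{equation}\label{eq:meanzero}
\|\vf\|_{\vtH^s}\le C\|\vf\|_{s,\R^d}\qquad\text{for such }\vf\text{ and }s\ge0.
\end{equation}

We need a variant of the Kato--Ponce commutator estimate \cite{KaP} in which the leading term keeps its pointwise form. For fields on $\R^d$ define
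\[
D\vv=|J^\tau\vv|+|J^{\tau-1}\nabla\vv|,\qquad
\Theta(\vv,\vw)=\|\vv\|_{\tau-\gamma,\R^d}\|\vw\|_{\tau,\R^d}+\big\|\,D\vv\,|\nabla\vw|\,\big\|_{0,\R^d}.
\]

\begin{lemma}\label{lem:comm}
Let $\vv\in\vH^\tau(\R^d)$, let $\vw\in\vH^{\tau+1}(\R^d)$ be divergence-free, and put $\vF=\vv\cdot\nabla\vw$. Then
\begin{gather*}
|(J^\tau\vF,J^\tau\vw)|\le C\,\Theta(\vv,\vw)\|\vw\|_{\tau,\R^d},\\
\|\vF\|_{\tau-1,\R^d}+\|\nabla\cdot\vF\|_{\tau-1,\R^d}\le C\,\Theta(\vv,\vw).
\end{gather*}
\end{lemma}

\begin{proof}
Let $s\ge1$. Treating $|\omega'|\le|\omega|$ and $|\omega|\le|\omega'|$ separately, the mean value theorem gives
\begin{align*}
|\jap{\omega+\omega'}^s-\jap\omega^s-\jap{\omega'}^s|&\le C\big(\jap\omega^{s-\gamma}\jap{\omega'}^\gamma+\jap\omega\jap{\omega'}^{s-1}\big),\\
|\jap{\omega+\omega'}^s-\jap\omega^s|&\le C\big(\jap\omega^{s-\gamma}\jap{\omega'}^\gamma+\jap{\omega'}^{s}\big).
\end{align*}
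Let $\omega$ be the frequency of $\vv$ and $\omega'$ that of $\vw$. Use the first inequality with $s=\tau$ and the second with $s=\tau-1$. Young's convolution inequality and the bound $\|\widehat g\|_{L_1}\le C\|g\|_{\tau-1-\gamma,\R^d}$ show that the two functions
\[
J^\tau\vF-(J^\tau\vv)\cdot\nabla\vw-\vv\cdot\nabla J^\tau\vw,\qquad
J^{\tau-1}(\partial_iv_j\,\partial_jw_i)-(J^{\tau-1}\partial_iv_j)\,\partial_jw_i
\]
have $L_2$ norms at most $C\|\vv\|_{\tau-\gamma,\R^d}\|\vw\|_{\tau,\R^d}$. The first claim follows because $(\vv\cdot\nabla J^\tau\vw,J^\tau\vw)=-\frac12\int(\nabla\cdot\vv)|J^\tau\vw|^2$. For the second, note that $H^{\tau-1}(\R^d)$ is an algebra, and that $\nabla\cdot\vF=\sum_{i,j}\partial_iv_j\,\partial_jw_i$ since $\nabla\cdot\vw=0$.
\end{proof}

\subsection{Vector Decompositions}

Let $P_{curl}$ be the Fourier multiplier $\omega\omega^T/|\omega|^2$, and let $P_{div}=I-P_{curl}$. These are orthogonal projections on $\vtH^s$, and we call their ranges $\vtH^s_{curl}$ and $\vtH^s_{div}$.

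On $\Omega$, let $P_L$ be the Leray projector. It is the $\vL_2$-orthogonal projection onto divergence-free fields tangent to $\Gamma$. It annihilates gradients and is bounded on $\vH^1(\Omega)$. If $\ve$ is divergence-free, then $(I-P_L)\ve=\nabla\chi$, where $\chi$ is harmonic and $\partial_n\chi=\ve\cdot\vn$. Elliptic regularity \cite{LM} gives, for $j=0,1,2$ and $\mu\ge0$,
\begin{equation}\label{eq:neumann}
\|\nabla\chi\|_j\le C\|\ve\cdot\vn\|_{j-1/2,\Gamma},\qquad
\|\nabla\chi\|_{\mu,\Gamma}\le C\|\ve\cdot\vn\|_{\mu,\Gamma}.
\end{equation}

The Stokes operator $\calA=-P_L\Delta$ has as its domain $D(\calA)$ the divergence-free fields in $\vH^2(\Omega)$ that vanish on $\Gamma$. It is self-adjoint and positive definite, with $\|\calA\vy\|_0\sim\|\vy\|_2$ and $\|\calA^{1/2}\vy\|_0\sim\|\vy\|_1$. If $\vz\in D(\calA)$ and $-\Delta\vz+\nabla\pi=\vF\in\vH^s(\Omega)$ with $s\ge0$, then
\begin{equation}\label{eq:catt}
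\|\vz\|_{s+2}+\|\nabla\pi\|_s\le C\|\vF\|_s .
\end{equation}
See \cite[Ch.~I]{T77} for integer $s$. The other values follow by interpolation.

\subsubsection{Extensions}

The next lemma is essentially \cite[Lemma 1]{FW}. We include a short proof that needs no topological assumption on $\Omega$.

\begin{lemma}\label{lem:ext}
Let $s\ge1$.
\begin{enumerate}
\item[(a)] Every gradient in $\vH^s(\Omega)$ has an extension in $\vtH^s_{curl}$. Every divergence-free field in $\vH^s(\Omega)$ with zero flux through each $\Gamma_i$ has an extension in $\vtH^s_{div}$. Both extensions increase the norm by at most a constant factor.
\item[(b)] Given $\vf\in\vH^s(\Omega)$ and $g\in H^{s-1/2}(\Gamma)$, there are $\va\in\vtH^s_{div}$, $\vb\in\vtH^s_{curl}$ and $m\in\R^{K+1}$ such that $\va+\vb=\vf$ in $\Omega$, $\va\cdot\vn+m_i=g$ on $\Gamma_i$, and
\[
\|\va\|_{\vtH^s}+\|\vb\|_{\vtH^s}+|m|\le C(\|\vf\|_s+\|g\|_{s-1/2,\Gamma}).
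\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\nabla p$ by $\nabla\Ext p$, where $p$ is chosen with mean zero. For a divergence-free $\vw$, the function $\nabla\cdot\Ext\vw$ vanishes in $\Omega$. By the flux condition it has mean zero on each component of $\calB\setminus\overline\Omega$. On a bounded connected Lipschitz domain, a mean-zero function in $H^{s-1}(\R^d)$ supported in the closure is the divergence of a field in $\vH^s(\R^d)$ supported in the closure, with a corresponding norm bound \cite{CM}. Subtract these fields from $\Ext\vw$. Compactly supported gradients and divergence-free fields have mean zero, so \eqref{eq:meanzero} proves (a).

For (b), let $m_i$ be the mean of $g$ on $\Gamma_i$. Solve $\Delta p=\nabla\cdot\vf$ with $\partial_np=\vf\cdot\vn-g+m_i$ on $\Gamma_i$, and apply (a) to $\nabla p$ and $\vf-\nabla p$.
\end{proof}

\section{Radial Basis Functions and Related Kernels}\label{sec:rbf}

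For $s>d/2$, let $\phi_s$ be the Mat\'ern function with $\widehat{\phi_s}(\omega)=\jap\omega^{-2s-2}$. Other shape parameters are obtained by dilating $\Omega$. The kernels
\[
\Phi^s_{div}(x,y)=(-\Delta I+\nabla\nabla^T)\phi_s(x-y),\qquad
\Phi^s_{curl}(x,y)=-\nabla\nabla^T\phi_s(x-y)
\]
are positive definite. They are the reproducing kernels of $\vtH^s_{div}$ and $\vtH^s_{curl}$, which are therefore their native spaces \cite{NW,F08}. The Fourier transform of $\Phi^\tau_{div}$ is $O(|\omega|^{-2\tau})$, so its columns belong to $\vH^{\tau+1}(\R^d)$.

We use two elementary properties of generalized interpolation. Let $L$ be a finite list of linearly independent continuous functionals on a Hilbert space. Let $U$ lie in the span of their Riesz representers, so that $U\perp\ker L$. Then
\begin{equation}\label{eq:min}
LV=LU\ \Rightarrow\ \|U\|\le\|V\|,\qquad\qquad LV=LV'\ \Rightarrow\ (V,U)=(V',U).
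\end{equation}

\section{Kernel-based Flow Solvers}\label{sec:methods}

Let $X=\{x_1,\dots,x_N\}\subset\overline\Omega$ and $Y=\{y_1,\dots,y_M\}\subset\Gamma$ be sets of distinct nodes. The two sets may intersect.

\subsection{Kernel Collocation with Slip Boundary Conditions}

Consider the Euler equations
\begin{equation}\label{eq:euler}
\partial_t\vu+\vu\cdot\nabla\vu+\nabla p=\vf,\quad\nabla\cdot\vu=0,\quad\vu\cdot\vn|_\Gamma=0,\quad\vu(0)=\vu_0 .
\end{equation}
Our unknown is a triple $U=(\vw,\vq,m)$ in the Hilbert space $\calH=\vtH^\tau_{div}\times\vtH^\tau_{curl}\times\R^{K+1}$. We identify $m$ with the function on $\Gamma$ that equals $m_i$ on $\Gamma_i$. Define
\[
LU=\big((\vw+\vq)|_X,\ (\vw\cdot\vn+m)|_Y\big).
\]
The span of the representers of $L$ consists of the triples
\begin{equation}\label{eq:ansatzE}
\begin{gathered}
\vw=\sum_{j=1}^N\Phi^\tau_{div}(\cdot,x_j)\vc_j+\sum_{j=1}^M\Phi^\tau_{div}(\cdot,y_j)\vn(y_j)d_j,\\
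\vq=\sum_{j=1}^N\Phi^\tau_{curl}(\cdot,x_j)\vc_j,\qquad m_i=\sum_{y_j\in\Gamma_i}d_j .
\end{gathered}
\end{equation}
We let the coefficients depend on time and require that
\begin{align}
\partial_t(\vw+\vq)+\vw\cdot\nabla\vw&=\vf&&\text{on }X,\label{eq:colX}\\
\partial_t(\vw\cdot\vn+m)+\vw\cdot\nabla(\vw\cdot\vn)&=0&&\text{on }Y,\label{eq:colY}
\end{align}
with $LU(0)=(\vu_0|_X,0)$. The velocity is $\vw$, and $\partial_t\vq$ plays the role of the pressure gradient. In matrix form,
\[
(G+Z)\frac{d}{dt}\begin{bmatrix}\vc\\ \vd\end{bmatrix}
=\begin{bmatrix}(\vf-\vw\cdot\nabla\vw)|_X\\ -\vw\cdot\nabla(\vw\cdot\vn)|_Y\end{bmatrix}.
\]
Here $G$ is exactly the matrix of the decomposition in \cite[Section 4.1]{FW}, which is positive definite by \cite[Lemma 2]{FW}. The matrix $Z$ has a $1$ for each pair of boundary nodes on the same component, and zeros elsewhere. It is positive semidefinite of rank at most $K+1$. One Cholesky factorization thus yields an explicit system of ordinary differential equations.

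The term $\vw\cdot\nabla(\vw\cdot\vn)$ vanishes on $\Gamma$ for the exact solution, so \eqref{eq:colY} is consistent. To see its purpose, note that
\begin{equation}\label{eq:curv}
\vw\cdot\nabla(\vw\cdot\vn)=\vn\cdot(\vw\cdot\nabla\vw)+\vw\cdot(\vw\cdot\nabla\vn).
\end{equation}
At a node in $X\cap Y$, subtracting \eqref{eq:colY} from the normal component of \eqref{eq:colX} removes all spatial derivatives of $\vw$. Up to the constant $\partial_tm_i$, what remains is the classical Neumann condition for the pressure, which involves only $\vf$, $\vw$ and the curvature of $\Gamma$.

\subsection{Kernel Collocation with No-slip Boundary Conditions}

After rescaling $t$, $\vu$, $p$ and $\vf$, we may take the viscosity to be one:
\begin{equation}\label{eq:ns}
\partial_t\vu-\Delta\vu+\vu\cdot\nabla\vu+\nabla p=\vf,\quad\nabla\cdot\vu=0,\quad\vu|_\Gamma=\vzero .
\end{equation}
Fix $1\le\ell\le6$ and a step $k>0$, and put $t_n=nk$. The BDF difference quotient and the extrapolation of order $\ell$ are
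\[
\partial_k\vu^n=\frac1k\sum_{j=0}^\ell\delta_j\vu^{n-j},\qquad
\overline\vu^n=\sum_{j=1}^\ell(-1)^{j+1}\binom\ell j\vu^{n-j},
\]
where $\delta(\zeta)=\sum_j\delta_j\zeta^j=\sum_{j=1}^\ell(1-\zeta)^j/j$. Let $\alpha=\delta_0/k$. On pairs $(\vu,\vb)\in\vtH^{\tau+2}_{div}\times\vtH^\tau_{curl}$ we use the functionals $(\alpha\vu-\Delta\vu+\vb)|_X$ and $\vu|_Y$. Their representers span the pairs
\begin{equation}\label{eq:ansatzN}
\begin{gathered}
\vu^n=\sum_{j=1}^N(\alpha-\Delta)\Phi^{\tau+2}_{div}(\cdot,x_j)\vc_j^n+\sum_{j=1}^M\Phi^{\tau+2}_{div}(\cdot,y_j)\vd_j^n,\\
\vb^n=\sum_{j=1}^N\Phi^\tau_{curl}(\cdot,x_j)\vc_j^n .
\end{gathered}
\end{equation}
Given $\vu^0,\dots,\vu^{\ell-1}$, we determine the coefficients for $n\ge\ell$ from
\begin{equation}\label{eq:schemeN}
\partial_k\vu^n-\Delta\vu^n+\vb^n=\vf(t_n)-\overline\vu^n\cdot\nabla\overline\vu^n\ \text{ on }X,\qquad\vu^n=\vzero\ \text{ on }Y.
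\end{equation}
The field $\vb^n$ approximates $\nabla p(t_n)$. The \emph{Stokes scheme} is \eqref{eq:schemeN} without the quadratic term.

The functionals are linearly independent. Indeed, if both fields in \eqref{eq:ansatzN} vanish, then positive definiteness of $\Phi^\tau_{curl}$ forces all $\vc_j^n=\vzero$, and that of $\Phi^{\tau+2}_{div}$ then forces all $\vd_j^n=\vzero$. So \eqref{eq:schemeN} is a symmetric positive definite system whose matrix does not depend on $n$.

\section{Stability and Error Estimates}\label{sec:error}

The mesh norms are $h_\Omega=\sup_{x\in\Omega}\operatorname{dist}(x,X)$ and $h_\Gamma=\sup_{y\in\Gamma}\operatorname{dist}_\Gamma(y,Y)$, the latter with geodesic distance. We put $h=\max\{h_\Omega,h_\Gamma\}$.

\subsection{Zeros Lemmas}

We need the zeros lemma of \cite{NWW} in operator form, so that it commutes with time derivatives.

\begin{lemma}\label{lem:Q}
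Let $D$ be $\Omega$ or $\Gamma$, let $d'$ be its dimension, and let $h_D$ be sufficiently small. There is a linear operator $Q_D$ with smooth values, depending only on the samples at $X$ or $Y$ respectively, such that
\[
\|v-Q_Dv\|_{H^\mu(D)}\le Ch_D^{s-\mu}\|v\|_{H^s(D)}
\]
for $d'/2<s\le\tau+2$ and $\mu\in\{0,1\}$ with $\mu\le s$.
\end{lemma}

\begin{proof}
Cover $D$ by patches of diameter $O(h_D)$ with bounded overlap, each star-shaped with respect to a ball of radius $C_0h_D$. On $\Gamma$ this is done in charts. Take a smooth subordinate partition of unity with $|\nabla\psi_i|\le C/h_D$. If $C_0$ is large, each ball contains nodes that form a small perturbation of a scaled copy of a fixed unisolvent set for polynomials of degree $\lceil\tau\rceil+2$. Interpolation $I_i$ at these nodes is uniformly bounded in the maximum norm on the patch. The Bramble--Hilbert lemma of real order \cite{DS} and the Sobolev embedding bound the $H^\mu$ norm of $v-I_iv$ on the patch by $Ch_D^{s-\mu}$ times the $H^s$ seminorm of $v$ there. Set $Q_Dv=\sum_i\psi_iI_iv$ and sum the squares of the local bounds.
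\end{proof}

If $v$ vanishes at the nodes, then $Q_Dv=0$. Lemma \ref{lem:Q} with $\mu=0$ and the interpolation inequality then give
\begin{equation}\label{eq:zeros}
\|v\|_{H^\mu(D)}\le Ch_D^{s-\mu}\|v\|_{H^s(D)},\qquad0\le\mu\le s .
\end{equation}

\subsection{Convergence with Slip Boundary Conditions}

Let $\vu_0\in\vH^\tau(\Omega)$ and $\vf\in C([0,T];\vH^\tau(\Omega))$. Let $U=(\vw,\vq,m)$ be the solution of \eqref{eq:ansatzE}--\eqref{eq:colY}, which exists for as long as it stays bounded. We write $\|U\|$ for its norm in $\calH$. By \eqref{eq:min} and Lemma \ref{lem:ext}(b),
\begin{equation}\label{eq:U0}
\|U(0)\|\le C\|\vu_0\|_\tau .
\end{equation}
The basic energy inequality holds for arbitrary nodes.

\begin{lemma}\label{lem:energy}
Fix $t$. Let $\vv\in\vH^\tau(\R^d)$ be any field supported in $\overline\calB$ with $\vv=\vw(t)$ in $\Omega$. Then
\[
\Big|\frac{d}{dt}\|U\|^2\Big|\le C\big(\Theta(\vv,\vw)+\|\vf\|_\tau\big)\|U\|,
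\]
where $C$ depends only on $\Omega$, $\tau$ and $\gamma$.
\end{lemma}

\begin{proof}
We construct $V\in\calH$ with $LV=L\partial_tU$. By \eqref{eq:min} we then have $(\partial_tU,U)_\calH=(V,U)_\calH$.

Write $\Theta=\Theta(\vv,\vw)$. Fix $\vartheta\in C_c^\infty(\calB\setminus\overline\Omega)$ with integral one, and put
\[
\vF=\vv\cdot\nabla\vw,\qquad\tF=\vF-\vartheta\int_{\R^d}\vF .
\]
Since $\vw\in\vH^{\tau+1}(\R^d)$, \eqref{eq:meanzero} shows that $\tF\in\vtH^\tau$. Moreover, $\tF=\vw\cdot\nabla\vw$ on $\overline\Omega$. Lemma \ref{lem:comm} and \eqref{eq:meanzero} give $\|\tF\|_{\vtH^{\tau-1}}\le C\Theta$. Using \eqref{eq:split} and Lemma \ref{lem:comm} again, we get
\begin{equation}\label{eq:Fw}
|(\tF,\vw)_{\vtH^\tau}|\le C\Theta\|U\| .
\end{equation}
Splitting the Fourier integral at $|\omega|=1$ also gives
\begin{equation}\label{eq:Fq}
\|P_{curl}\tF\|_{\vtH^\tau}\le C\big(\|\nabla\cdot\tF\|_{\tau-1,\R^d}+\|\tF\|_{\vtH^{\tau-1}}\big)\le C\Theta .
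\end{equation}

On $\Gamma$ define $g=-\vw\cdot(\vw\cdot\nabla\vn)-\vn\cdot P_{curl}\tF$. Since $\|\vw\|_\infty\le C\|\vv\|_{\tau-\gamma,\R^d}$, the product estimate and \eqref{eq:Fq} give $\|g\|_{\tau-1/2,\Gamma}\le C\Theta$. Let $V_1\in\calH$ be the triple that Lemma \ref{lem:ext}(b) assigns to $\vf$ and $g$, and set
\[
V=V_1-(P_{div}\tF,\,P_{curl}\tF,\,0).
\]
The data of $V$ on $X$ are $\vf-\vw\cdot\nabla\vw$. By \eqref{eq:curv}, its data on $Y$ are
\[
g-\vn\cdot\tF+\vn\cdot P_{curl}\tF=-\vw\cdot\nabla(\vw\cdot\vn).
\]
Hence $LV=L\partial_tU$. Finally,
\[
(V,U)_\calH=(V_1,U)_\calH-(\tF,\vw)_{\vtH^\tau}-(P_{curl}\tF,\vq)_{\vtH^\tau}.
\]
The claim follows from \eqref{eq:Fw}, \eqref{eq:Fq} and $\|V_1\|\le C(\|\vf\|_\tau+\Theta)$.
\end{proof}

\begin{theorem}\label{thm:short}
Let $\Lambda_0=\|\vu_0\|_\tau+\int_0^T\|\vf\|_\tau\,dt$. There are $c,C>0$, depending only on $\Omega$ and $\tau$, such that for \emph{all} node sets $X$ and $Y$ the solution $U$ exists and satisfies $\|U(t)\|\le C\Lambda_0$ for $0\le t\le\min\{T,c/\Lambda_0\}$.
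\end{theorem}

\begin{proof}
Take $\vv=\Ext(\vw|_\Omega)$, for which $\Theta(\vv,\vw)\le C\|U\|^2$. Lemma \ref{lem:energy} and \eqref{eq:U0} give $\|U(t)\|\le C\Lambda_0+C\int_0^t\|U\|^2$, and the result follows by continuity.
\end{proof}

For the rest of this subsection, let $\vu\in C([0,T];\vH^\tau(\Omega))\cap C^1([0,T];\vL_2(\Omega))$ solve \eqref{eq:euler}. Put $\ve=\vw|_\Omega-\vu$ and $\Lambda=\max_{[0,T]}(\|\vu\|_\tau+\|\vf\|_\tau)$. We next show that a bound on $U$ implies convergence. On clustered nodes we have no uniform control of $\partial_tU$, so the proof is arranged never to use it.

\begin{lemma}\label{lem:L2}
Let $h$ be small enough for Lemma \ref{lem:Q}, and suppose that $\|U\|\le R$ on $[0,t_1]\subset[0,T]$. Then
\[
\|\ve(t)\|_0\le C_R\big(h_\Omega^{\tau-1}+h_\Gamma^{\tau-3/2}\big),\qquad0\le t\le t_1,
\]
where $C_R$ depends only on $R$, $\Lambda$, $T$, $\Omega$ and $\tau$.
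\end{lemma}

\begin{proof}
\emph{The normal velocity.} Let $\sigma=(\vw\cdot\vn)|_\Gamma$, and put
\[
\xi=(I-Q_\Gamma)(\sigma+m),\qquad r=(I-Q_\Gamma)\big(\vw\cdot\nabla(\vw\cdot\vn)\big).
\]
The arguments of $I-Q_\Gamma$ are bounded in $H^{\tau-1/2}(\Gamma)$ and $H^{\tau-3/2}(\Gamma)$, and $\tau-3/2>(d-1)/2$. So Lemma \ref{lem:Q} gives
\[
\|\xi\|_{1,\Gamma}+\|r\|_{0,\Gamma}\le C_Rh_\Gamma^{\tau-3/2}.
\]
Let a superscript $\circ$ denote subtraction of the mean on each $\Gamma_i$. Since $\vw$ is divergence-free on all of $\R^d$, we have $\sigma^\circ=\sigma$. Hence $\varsigma:=(Q_\Gamma(\sigma+m))^\circ=\sigma-\xi^\circ$, and $\varsigma(0)=0$. Applying $Q_\Gamma$ to \eqref{eq:colY} gives
\[
\partial_t\varsigma=\big(r-\vw_T\cdot\nabla_\Gamma\sigma-\sigma\,\partial_n(\vw\cdot\vn)\big)^\circ,
\]
where $\vw_T$ is the tangential part of $\vw$. Insert $\sigma=\varsigma+\xi^\circ$, multiply by $\varsigma$, and integrate over $\Gamma$. Integrate the term containing $\nabla_\Gamma\varsigma$ by parts. As $\vw$ is bounded in $C^1$, we obtain
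\[
\frac{d}{dt}\|\varsigma\|_{0,\Gamma}^2\le C_R\big(\|\varsigma\|_{0,\Gamma}^2+\|\xi\|_{1,\Gamma}^2+\|r\|_{0,\Gamma}^2\big).
\]
Gronwall's inequality yields $\|\sigma\|_{0,\Gamma}\le C_Rh_\Gamma^{\tau-3/2}$.

\emph{The interior.} Put $\vxi=(I-Q_\Omega)(\vw+\vq)$ and $\vr=(I-Q_\Omega)(\vw\cdot\nabla\vw-\vf)$. By Lemma \ref{lem:Q},
\[
\|\vxi\|_1+\|\vr\|_0\le C_Rh_\Omega^{\tau-1}.
\]
Applying $Q_\Omega$ to \eqref{eq:colX} gives $\partial_t(\vw+\vq-\vxi)+\vw\cdot\nabla\vw=\vf+\vr$ in $\Omega$. Since $\vq$ is a gradient, the field $\vz=P_L(\ve-\vxi)$ satisfies
\[
\partial_t\vz+P_L(\vw\cdot\nabla\vw-\vu\cdot\nabla\vu)=P_L\vr,\qquad\vz(0)=P_L(Q_\Omega\vu_0-\vu_0).
\]
Thus $\|\vz(0)\|_0\le C\Lambda h_\Omega^\tau$. By \eqref{eq:neumann} we also have
\begin{equation}\label{eq:ez}
\|\ve\|_0\le\|\vz\|_0+\|\vxi\|_0+C\|\sigma\|_{0,\Gamma}.
\end{equation}
Let $W(\vv)$ be the matrix with entries $\partial_jv_i-\partial_iv_j$. Then $\vv\cdot\nabla\vv=W(\vv)\vv+\frac12\nabla|\vv|^2$. Since $\ve$ and $\vz+\vxi$ differ by a gradient, $W(\ve)=W(\vz)+W(\vxi)$. Therefore
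\[
\tfrac12\tfrac{d}{dt}\|\vz\|_0^2=(\vr,\vz)-(W(\vw)\ve,\vz)-(W(\vxi)\vu,\vz)-(W(\vz)\vu,\vz).
\]
Both $\vu$ and $\vz$ are divergence-free and tangent to $\Gamma$, so integration by parts gives $(W(\vz)\vu,\vz)=(\vz\cdot\nabla\vu,\vz)$. With \eqref{eq:ez} we conclude that
\[
\frac{d}{dt}\|\vz\|_0^2\le C_R\big(\|\vz\|_0^2+\|\vxi\|_1^2+\|\vr\|_0^2+\|\sigma\|_{0,\Gamma}^2\big).
\]
Gronwall's inequality and \eqref{eq:ez} complete the proof.
\end{proof}

It remains to bound $U$ on all of $[0,T]$. The difficulty is that $\vw$ is known to converge only inside $\Omega$, while its norm is taken over $\R^d$. We use the freedom in the choice of $\vv$ in Lemma \ref{lem:energy} to confine the quadratic term to a thin neighborhood of $\Omega$.

\begin{theorem}\label{thm:euler}
There are $h_0>0$ and $C$, depending only on $\Omega$, $\tau$, $T$ and $\Lambda$, with the following property. For all node sets with $h\le h_0$, the solution of \eqref{eq:ansatzE}--\eqref{eq:colY} exists on $[0,T]$, and
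\[
\max_{[0,T]}\|U\|\le C,\qquad
\max_{[0,T]}\|\vw-\vu\|_0\le C\big(h_\Omega^{\tau-1}+h_\Gamma^{\tau-3/2}\big).
\]
\end{theorem}

\begin{proof}
Let $R$ be a number to be fixed below, and consider an interval $[0,t_1]$ on which $\|U\|\le R$. Put $\varepsilon=\|\ve\|_{\tau-\gamma}$. We have $\|\ve\|_\tau\le\|U\|+\Lambda$. So Lemma \ref{lem:L2} and interpolation show that $\varepsilon\to0$ as $h\to0$, uniformly in $t$, $t_1$ and the nodes.

For $\rho>0$, choose a smooth $\eta_\rho$ with values in $[0,1]$ that equals one on $\overline\Omega$ and is supported within distance $\rho$ of $\overline\Omega$. Apply Lemma \ref{lem:energy} with
\[
\vv=\Ext\vu+\eta_\rho\Ext\ve .
\]
The function $\Theta$ is subadditive in its first argument, and $\Theta(\Ext\vu,\vw)\le C\Lambda\|U\|$. The commutators of $\eta_\rho$ with $J^\tau$ and with $J^{\tau-1}\nabla$ have order $\tau-1\le\tau-\gamma$. Hence, pointwise,
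\[
D(\eta_\rho\Ext\ve)\le\eta_\rho D(\Ext\ve)+g,\qquad\|g\|_{0,\R^d}\le C_\rho\varepsilon .
\]
We also have $\|\eta_\rho\Ext\ve\|_{\tau-\gamma,\R^d}\le C_\rho\varepsilon$. On $\Omega$, $|\nabla\vw|\le C(\Lambda+\varepsilon)$. Since $\vH^\tau(\R^d)$ embeds in $C^{1,\gamma}$, it follows that
\[
|\nabla\vw|\le C(\Lambda+\varepsilon+\rho^\gamma\|U\|)\qquad\text{on the support of }\eta_\rho .
\]
Altogether,
\[
\Theta(\vv,\vw)\le(C\Lambda+C_\rho\varepsilon)\|U\|+C(\|U\|+\Lambda)(\Lambda+\varepsilon+\rho^\gamma\|U\|),
\]
where $C$ is independent of $\rho$ and $R$.

Choose $\rho$ with $\rho^\gamma R\le1$, and then $h_0$ so small that $(1+C_\rho)\varepsilon\le1$. Then $\Theta(\vv,\vw)\le C_1(\|U\|+1)$, where $C_1$ depends only on $\Omega$, $\tau$ and $\Lambda$. Lemma \ref{lem:energy}, \eqref{eq:U0} and Gronwall's inequality give $\|U\|\le R_0$ on $[0,t_1]$, with $R_0$ independent of $R$ and larger than the bound in \eqref{eq:U0}. Now fix $R=R_0+1$. By continuity, $\|U\|$ never reaches $R$, so the solution exists on $[0,T]$. Lemma \ref{lem:L2} gives the error bound.
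\end{proof}

\begin{remark}
Taking $h_\Gamma\approx h_\Omega^{(\tau-1)/(\tau-3/2)}$ gives the error $O(h_\Omega^{\tau-1})$. Since $\tau>d/2+1$, this can be done with $M=o(N)$ boundary nodes.
\end{remark}

\subsection{Convergence with No-slip Boundary Conditions}

The discrete velocity vanishes only on $Y$, so it does not belong to $D(\calA)$. The first lemma corrects this by a harmonic gradient and a thin boundary layer.

\begin{lemma}\label{lem:layer}
Let $h$ be sufficiently small, and let $\ve\in\vH^{\tau+2}(\Omega)$ be divergence-free with $\ve|_Y=\vzero$. Then $\ve=\vy+\vbeta+\nabla\chi$, where $\vy\in D(\calA)$, $P_L\vbeta=\vbeta$, and $\chi$ is harmonic. With $a=h^\tau\|\ve\|_{\tau+2}$, we have
\[
\|\vbeta\|_0\le Ch^2a,\quad\|\nabla\chi\|_0\le Ch^{3/2}a,\quad
\|\vbeta\|_j+\|\nabla\chi\|_j\le Ch^{2-j}a\quad(j=1,2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:zeros}, $\|\ve\|_{\mu,\Gamma}\le Ch^{3/2-\mu}a$ for $0\le\mu\le3/2$. Let $\nabla\chi=(I-P_L)\ve$. Then \eqref{eq:neumann} gives the bounds for $\nabla\chi$. It also shows that the tangential field $\vg=(\ve-\nabla\chi)|_\Gamma$ satisfies $\|\vg\|_{\mu,\Gamma}\le Ch^{3/2-\mu}a$ for the same range of $\mu$.

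By the trace theorem there is an antisymmetric matrix field $\Psi$ with $\|\Psi\|_3\le Ca$ and
\[
\Psi=0,\qquad\partial_n\Psi=\vg\vn^T-\vn\vg^T,\qquad\partial_n^2\Psi=0\qquad\text{on }\Gamma .
\]
These conditions imply $\|\nabla^j\Psi\|_{0,\Gamma}\le Ch^{5/2-j}a$ for $j=0,1,2$. On the strip $\Omega_h$ of points of $\Omega$ within distance $h$ of $\Gamma$, every $v\in H^1(\Omega)$ satisfies
\[
\|v\|_{L_2(\Omega_h)}\le C\big(h^{1/2}\|v\|_{0,\Gamma}+h\|\nabla v\|_{L_2(\Omega_h)}\big).
\]
Downward induction from $j=3$ gives $\|\nabla^j\Psi\|_{L_2(\Omega_h)}\le Ch^{3-j}a$ for $0\le j\le3$.

Let $\psi$ be a cut-off that equals one near $\Gamma$, vanishes in $\Omega\setminus\Omega_h$, and has $j$th derivatives of size $O(h^{-j})$. Define $\beta_i=\sum_j\partial_j(\psi\Psi_{ij})$. This field is divergence-free by antisymmetry, and it equals $\vg$ on $\Gamma$. Leibniz' rule gives the stated bounds, and $\vy=\ve-\vbeta-\nabla\chi$ lies in $D(\calA)$.
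\end{proof}

Fix a final index $\bar n\ge\ell$. For a real sequence we write $\sq{s^n}=(k\sum_n|s^n|^2)^{1/2}$, where the sum runs over those $0\le n\le\bar n$ for which $s^n$ is defined. The next lemma is the Hilbert space case of discrete maximal regularity \cite{KLL}.

\begin{lemma}\label{lem:mr}
Let $\vy^0,\dots,\vy^{\bar n}\in D(\calA)$, let $\vy^{-1}=\vzero$, and put $\vF^n=\partial_k\vy^n+\calA\vy^n$ for $n\ge\ell$. Then, with $C$ independent of $k$ and $\bar n$,
\begin{multline*}
\max_n\|\vy^n\|_1+\sq{k^{-1}\|\vy^n-\vy^{n-1}\|_0}+\sq{\|\calA\vy^n\|_0}\\
\le C\sq{\|\vF^n\|_0}+Ck^{1/2}\sum_{j<\ell}\big(k^{-1}\|\vy^j\|_0+\|\calA\vy^j\|_0\big).
\end{multline*}
\end{lemma}

\begin{proof}
For $\ell\le6$, the polynomial $\delta(\zeta)/(1-\zeta)$ has no zeros in $|\zeta|\le1$, and $|\arg\delta(\zeta)|$ stays bounded away from $\pi$ there \cite{HW}. Hence
\[
|\delta(\zeta)/k+\lambda|\ge c\,(|1-\zeta|/k+\lambda)\qquad\text{for }\lambda>0,\ |\zeta|\le1 .
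\]
Set $\vy^n=\vzero$ for $n<0$. This defines $\vF^0,\dots,\vF^{\ell-1}$, which are bounded by the starting terms. Continue the sequence beyond $\bar n$ with $\vF^n=\vzero$. The generating functions satisfy $(\delta(\zeta)/k+\calA)\vy(\zeta)=\vF(\zeta)$. The spectral theorem and Parseval's identity on $|\zeta|=1$ bound the second and third terms. To bound the first, sum the identity
\[
\|\calA^{1/2}\vy^n\|_0^2-\|\calA^{1/2}\vy^{n-1}\|_0^2=(\vy^n-\vy^{n-1},\calA\vy^n+\calA\vy^{n-1}).\qedhere
\]
\end{proof}

We now prove the main linear estimate. For a sequence of fields $\ve^n$, define
\begin{align*}
\calE_n^2&=\max_{j\le n}\|\ve^j\|_1^2+k\sum_{j\le n}\big(\|\ve^j\|_2^2+h^{2\tau}\|\ve^j\|_{\tau+2}^2\big),\\
\calI^2&=k\sum_{j<\ell}\big(k^{-2}\|\ve^j\|_0^2+\|\ve^j\|_2^2+h^{2\tau}\|\ve^j\|_{\tau+2}^2\big).
\end{align*}
Since $\|\ve\|_1^2\le C\|\ve\|_0\|\ve\|_2$, we have $\calE_{\ell-1}\le C\calI$. We call starting values \emph{admissible} if they are divergence-free, belong to $\vH^{\tau+2}(\Omega)$, and vanish on $Y$.

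\begin{proposition}\label{prop:lin}
There are $h_0>0$, $\kappa\ge1$ and $C$, depending only on $\Omega$, $\tau$ and $\ell$, such that the following holds whenever $h\le h_0$ and $k\ge\kappa h^2$. Let $\vu_*^n\in D(\calA)\cap\vH^{\tau+2}(\Omega)$ for $n\ge0$. For $n\ge\ell$, let $\vb_*^n,\vg^n\in\vH^\tau(\Omega)$, with $\vb_*^n$ a gradient. Given admissible starting values, let $(\vu^n,\vb^n)$ have the form \eqref{eq:ansatzN} for $n\ge\ell$ and satisfy
\begin{equation}\label{eq:lin}
\partial_k\vu^n-\Delta\vu^n+\vb^n=\partial_k\vu_*^n-\Delta\vu_*^n+\vb_*^n+\vg^n\ \text{ on }X,\qquad\vu^n=\vzero\ \text{ on }Y .
\end{equation}
Put $\ve^n=\vu^n-\vu_*^n$. For $n\ge\ell$, put $\Lambda^n=\|\vu_*^n\|_{\tau+2}+\|\vb_*^n\|_\tau+\|\vg^n\|_\tau$. Then, for every $\bar n\ge\ell$,
\[
\calE_{\bar n}\le C\calD,\qquad\sq{\|\vb^n-\vb_*^n\|_0}\le C(1+h^{3/2}/k)\calD,
\]
where $\calD=\calI+\sq{\|\vg^n\|_0}+h^\tau\sq{\Lambda^n}$.
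\end{proposition}

\begin{proof}
Write $\ve^n=\vy^n+\vbeta^n+\nabla\chi^n$ as in Lemma \ref{lem:layer}, and set
\[
a^n=h^\tau\big(\|\ve^n\|_{\tau+2}+\|\vb^n-\vb_*^n\|_\tau\big),\qquad S^n=\|\calA\vy^n\|_0,\qquad\theta=(h^2/k)^{\tau/2}.
\]
The second term of $a^n$ is omitted for $n<\ell$. Note that $\theta\le\kappa^{-\tau/2}$. Since $k\ge h^2$, Lemma \ref{lem:layer} gives
\begin{equation}\label{eq:e2}
k^{-1}\|\vbeta^n\|_0+\|\vbeta^n\|_2\le Ca^n,\qquad\|\ve^n\|_2\le C(S^n+a^n).
\end{equation}
Since $\tau>2$, interpolation and Young's inequality give, for every $\eta>0$,
\begin{equation}\label{eq:interp}
k^{-1}\|\vv\|_\tau\le\eta\|\vv\|_{\tau+2}+C_\eta k^{-\tau/2}\|\vv\|_2 .
\end{equation}
Combining these, we obtain
\begin{equation}\label{eq:hist}
h^\tau k^{-1}\|\ve^n\|_\tau\le\eta a^n+C_\eta\theta(S^n+a^n).
\end{equation}

\emph{Step 1: the high norm.} For $n\ge\ell$, let $\vz\in D(\calA)$ and $\pi$ solve the continuous problem
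\[
\alpha\vz-\Delta\vz+\nabla\pi=\vF:=\vg^n-\frac1k\sum_{j=1}^\ell\delta_j\ve^{n-j}\qquad\text{in }\Omega .
\]
The pair $(\vu_*^n+\vz,\ \vb_*^n+\nabla\pi)$ satisfies the conditions \eqref{eq:lin} imposed on $(\vu^n,\vb^n)$. Its velocity vanishes on $\Gamma$, so Lemma \ref{lem:ext}(a) extends it to $\vtH^{\tau+2}_{div}\times\vtH^\tau_{curl}$. The minimal norm property \eqref{eq:min} therefore gives
\[
a^n\le Ch^\tau\big(\Lambda^n+\|\vz\|_{\tau+2}+\|\nabla\pi\|_\tau\big).
\]
Apply \eqref{eq:catt} with right-hand side $\vF-\alpha\vz$, and absorb $\alpha\|\vz\|_\tau$ by \eqref{eq:interp}. This yields
\[
\|\vz\|_{\tau+2}+\|\nabla\pi\|_\tau\le C\big(\|\vF\|_\tau+k^{-\tau/2}\|\vz\|_2\big).
\]
Now $\vz=(\alpha+\calA)^{-1}P_L\vF$ and $P_L\ve^j=\vy^j+\vbeta^j$. The operators $\calA(\alpha+\calA)^{-1}$ and $\alpha(\alpha+\calA)^{-1}$ have norm at most one. We use the first bound on $P_L\vg^n$ and $\vbeta^{n-j}$, and the second on $\calA\vy^{n-j}$. With \eqref{eq:e2} this gives
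\[
\|\vz\|_2\le C\|\calA\vz\|_0\le C\|\vg^n\|_0+C\sum_{j=1}^\ell(S^{n-j}+a^{n-j}).
\]
Estimating $h^\tau\|\vF\|_\tau$ by \eqref{eq:hist}, we arrive at
\[
a^n\le Ch^\tau\Lambda^n+C\theta\|\vg^n\|_0+\sum_{j=1}^\ell\Big((C\eta+C_\eta\theta)a^{n-j}+C_\eta\theta S^{n-j}\Big).
\]
Fix $\eta$ with $C\ell\eta\le1/4$, and then take $\kappa$ so large that $C_\eta\ell\theta\le1/4$. The terms with $n<\ell$ contribute at most $C\calI$ to $\sq{a^n}$. Hence
\begin{equation}\label{eq:high}
\sq{a^n}\le C\calD+C\theta\sq{S^n}.
\end{equation}

\emph{Step 2: the low norm.} The residual
\begin{equation}\label{eq:res}
\vr^n=\partial_k\ve^n-\Delta\ve^n+\vb^n-\vb_*^n-\vg^n
\end{equation}
vanishes on $X$. By \eqref{eq:zeros} and \eqref{eq:hist} with $\eta=1$,
\[
\|\vr^n\|_0\le Ch^\tau\|\vr^n\|_\tau\le Ch^\tau\Lambda^n+C\sum_{j=0}^\ell(a^{n-j}+\theta S^{n-j}).
\]
Apply $P_L$ to \eqref{eq:res}. All gradients drop out, including $\partial_k\nabla\chi^n$, and we are left with
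\[
\partial_k\vy^n+\calA\vy^n=P_L\big(\vr^n+\vg^n-\partial_k\vbeta^n+\Delta\vbeta^n\big).
\]
The terms in $\vbeta$ are bounded by \eqref{eq:e2}. The starting terms in Lemma \ref{lem:mr} are at most $C\calI$, because $\vy^j=P_L\ve^j-\vbeta^j$. So that lemma and \eqref{eq:high} give
\[
\max_n\|\vy^n\|_1+\sq{k^{-1}\|\vy^n-\vy^{n-1}\|_0}+\sq{S^n}\le C\calD+C\theta\sq{S^n}.
\]
Increasing $\kappa$ once more, we absorb the last term. The left-hand side and $\sq{a^n}$ are then bounded by $C\calD$.

\emph{Step 3: conclusion.} By Lemma \ref{lem:layer}, $\|\ve^n\|_1\le\|\vy^n\|_1+Cha^n$, and $ha^n\le k^{1/2}a^n\le\sq{a^n}$. Together with \eqref{eq:e2}, this proves $\calE_{\bar n}\le C\calD$.

For the pressure, solve \eqref{eq:res} for $\vb^n-\vb_*^n$. Since $\partial_k\vy^n$ is a combination of first difference quotients, every term has been bounded by $C\calD$ except $\partial_k\nabla\chi^n$. By Lemma \ref{lem:layer}, that term contributes at most $Ch^{3/2}k^{-1}\sq{a^n}$.
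\end{proof}

The constants in Proposition \ref{prop:lin} do not depend on the number of steps. This gives eigenvalue stability.

\begin{theorem}\label{thm:eig}
Let $h_0$ and $\kappa$ be as in Proposition \ref{prop:lin}. For all node sets with $h\le h_0$ and all $k\ge\kappa h^2$, the matrix that advances the Stokes scheme with $\vf=\vzero$,
\[
(\vu^{n-1}|_X,\dots,\vu^{n-\ell}|_X)\mapsto(\vu^n|_X,\dots,\vu^{n-\ell+1}|_X),
\]
has all its eigenvalues in the open unit disk.
\end{theorem}

\begin{proof}
Start from arbitrary nodal values. The first $\ell$ steps produce admissible starting values. Proposition \ref{prop:lin} with $\vu_*^n=\vb_*^n=\vg^n=\vzero$ and $\bar n\to\infty$ gives $\sum_n\|\vu^n\|_{\tau+2}^2<\infty$. So every orbit of the matrix tends to zero.
\end{proof}

We can now prove the main result for viscous flow.

\begin{theorem}\label{thm:ns}
Let $\vf\in C([0,T];\vH^\tau(\Omega))$, and let $(\vu,p)$ solve \eqref{eq:ns} with
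\[
\vu\in C(\vH^{\tau+2})\cap C^1(\vH^\tau)\cap C^\ell(\vH^1)\cap C^{\ell+1}(\vL_2)\qquad\text{on }[0,T].
\]
Let $(\vu^n,\vb^n)$ be given by \eqref{eq:ansatzN} and \eqref{eq:schemeN}, and put $\ve^n=\vu^n-\vu(t_n)$. Assume that the starting values are admissible and that $\calI\le C_0(h^\tau+k^\ell)$. There are $k_0>0$ and $C$, independent of the nodes, such that if $h\le h_0$, $\kappa h^2\le k\le k_0$ and $t_{\bar n}\le T$, then
\begin{align*}
\max_{n\le\bar n}\|\ve^n\|_1+\Big(k\sum_{n=0}^{\bar n}\|\ve^n\|_2^2\Big)^{1/2}&\le C(h^\tau+k^\ell),\\
\Big(k\sum_{n=\ell}^{\bar n}\|\vb^n-\nabla p(t_n)\|_0^2\Big)^{1/2}&\le C(1+h^{3/2}/k)(h^\tau+k^\ell).
\end{align*}
\end{theorem}

\begin{proof}
Let $k_0\le1$, and put $\vu_*^n=\vu(t_n)$ and $\vb_*^n=\nabla p(t_n)$. By \eqref{eq:ns}, $\vb_*^n$ is bounded in $\vH^\tau(\Omega)$. The scheme has the form \eqref{eq:lin} with $\vg^n=\vg_1^n-\vg_2^n$, where
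\begin{align*}
\vg_1^n&=\partial_t\vu(t_n)-\partial_k\vu_*^n+\vu_*^n\cdot\nabla\vu_*^n-\overline\vu_*^n\cdot\nabla\overline\vu_*^n,\\
\vg_2^n&=\overline\vu_*^n\cdot\nabla\overline\ve^n+\overline\ve^n\cdot\nabla\overline\vu_*^n+\overline\ve^n\cdot\nabla\overline\ve^n .
\end{align*}
Taylor's theorem gives $\|\vg_1^n\|_0\le Ck^\ell$. Since $\partial_k$ is a combination of first difference quotients, $\|\vg_1^n\|_\tau\le C$.

Using $\overline\ve\cdot\nabla\overline\ve=\nabla\cdot(\overline\ve\otimes\overline\ve)$ and the product estimate, we find
\[
\|\vg_2^n\|_0+h^\tau\|\vg_2^n\|_\tau\le C(1+\|\overline\ve^n\|_\infty)\big(\|\overline\ve^n\|_1+h^\tau\|\overline\ve^n\|_{\tau+1}\big).
\]
By interpolation and $h\le k^{1/2}$,
\[
h^\tau\|\ve^j\|_{\tau+1}\le C\big(\|\ve^j\|_1+h^{\tau+1}\|\ve^j\|_{\tau+2}\big)\le C\calE_j .
\]

Suppose that $\|\ve^j\|_\infty\le1$ for all $j<n$. Proposition \ref{prop:lin} then gives
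\[
\calE_i^2\le C(h^\tau+k^\ell)^2+Ck\sum_{j<i}\calE_j^2\qquad\text{for all }i\le n .
\]
The discrete Gronwall inequality yields $\calE_n\le C(h^\tau+k^\ell)$, with $C$ independent of $n$. Since $d\le3$, $\tau>2$ and $h^2\le k$, it follows that
\[
\|\ve^n\|_\infty\le C\|\ve^n\|_2\le Ck^{-1/2}\calE_n\le Ck^{1/2}.
\]
This is at most one if $k_0$ is small. The same inequality covers the starting values, so the induction closes. Finally, we now have $\calD\le C(h^\tau+k^\ell)$, and Proposition \ref{prop:lin} gives the pressure estimate.
\end{proof}

The assumption on $\calI$ holds, for example, if $\vu^j$ is the $\Phi^{\tau+2}_{div}$ interpolant of $\vu(t_j)$ on $X\cup Y$ for $j<\ell$. This follows from \eqref{eq:min}, Lemma \ref{lem:ext}(a) and \eqref{eq:zeros}. The proof of Theorem \ref{thm:ns} also covers the Stokes scheme, by dropping the quadratic terms. If $\tau<2\ell$, the choice $k=h^{\tau/\ell}$ is allowed for small $h$ and gives the velocity error $O(h^\tau)$.

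\begin{remark}[The order $\tau$ is optimal]
For quasi-uniform nodes $h^\tau\sim N^{-\tau/d}$. No method that sees $\vf$ only at $N$ fixed points of space can improve on this, even for the Stokes equations and in the $\vL_2$ norm. Let $\calA\vpsi=\lambda\vpsi$ with $\vpsi\ne\vzero$, and fix a cube in $\Omega$ on which $|\vpsi|\ge c$. Divide it into about $2N$ equal subcubes, and at least that many. Let $\varphi$ be a sum of nonnegative bumps of height $N^{-\tau/d}$, one in each subcube without an interior node. Then $\|\varphi\|_\tau\le C$ and $(\varphi\vpsi,\vpsi)\ge cN^{-\tau/d}$. Take $\vf=\vartheta(t)\varphi\vpsi$, where $\vartheta\ge0$ is smooth, vanishes near $0$, and equals one for $t\ge T/4$. The solution starting from rest has the regularity required in Theorem \ref{thm:ns}, uniformly in $N$, and its data are those of the zero solution. Yet for $t\ge T/2$,
\[
(\vu(t),\vpsi)=(\varphi\vpsi,\vpsi)\int_0^te^{-\lambda(t-s)}\vartheta(s)\,ds\ge cN^{-\tau/d}.
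\]
\end{remark}

\begin{remark}[Some lower bound on $k$ is needed]
Fix disjoint $X$ and $Y$, and let $k\to0$ in the Stokes scheme with $\ell=1$. Multiply the equations on $X$ by $k$ and use the unknowns $(\vc_j^n/k,\vd_j^n)$. The matrix is then the Gram matrix of $\Phi^{\tau+2}_{div}$ on $X\cup Y$ plus $O(k)$. The nodal values grow by at most a factor $1+O(k)$ per step, apart from the forcing, so these unknowns stay bounded on $[0,T]$. Hence $\vb^n=O(k)$, whatever the true pressure is. We do not know whether $h^2$ is the exact threshold.
\end{remark}

\section{Concluding Remarks}

Both methods keep the features that make the decomposition of \cite{FW} attractive: only point values are used, the velocity is analytically divergence-free, and the matrix is symmetric and positive definite. After one factorization, a time step or an evaluation of the right-hand side costs $O((N+M)^2)$ operations. Within this class we have obtained a sufficient condition for eigenvalue stability of the kind sought in \cite{FSW}. Our viscous scheme is not the one used there, and we make no claim about the stability of that scheme.

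Several questions remain. The Euler result is semi-discrete, and its order is one less than that of interpolation. The constants in Theorem \ref{thm:ns} depend on the viscosity, and a single scheme that is stable uniformly down to the inviscid limit would be of interest. Our proofs use a smooth boundary, and Lemma \ref{lem:energy} uses the exact Mat\'ern symbol. Finally, the results here are theoretical. The practical size of $\kappa$ has still to be determined by computation.

\end{document}
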